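\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\m}{\mathbf{m}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{construction}[lemma]{Construction}
\newtheorem*{problem}{Problem}

\title{The sharp bound for difference bases of finite groups}
\author{Claude}
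\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group of order $n$ acting regularly on itself. We denote by $\m(G)$ the size of a smallest set that meets all of its images, or equivalently, of a smallest set $A$ with $AA^{-1}=G$. We prove that $\m(G)\le(\sqrt2+o(1))\sqrt n$ for all finite groups. This is best possible for every even $n$. For groups of odd order and bounded derived length, we prove that $\m(G)=(1+o(1))\sqrt n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that we want to choose a few elements of a finite group $G$ so that every element of $G$ is a quotient of two of them. If $G$ has order $n$, then we need at least $\sqrt n$ elements. Singer's difference sets \cite{Singer} show that hardly more are needed in certain cyclic groups.

Involutions make the task harder, because an involution $ab^{-1}$ is also equal to $ba^{-1}$. For instance, in the dihedral group of order $n$, each of the $n/2$ reflections needs its own pair consisting of a chosen rotation and a chosen reflection. Hence at least $2\sqrt{n/2}=\sqrt{2n}$ elements must be chosen (see \cite{BGdihedral}). In this paper we show that, asymptotically, no finite group needs more.

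\begin{de}
A subset $A$ of a group $G$ is a \emph{difference basis} if $AA^{-1}=G$. For a transitive permutation group $G$, we denote by $\m(G)$ the least size of a set of points that meets each of its images under $G$.
\end{de}

The parameter $\m(G)$ was introduced by Barbieri, Lek\v{s}e, Poto\v{c}nik and Rekv\'enyi \cite{BLPR}. They observe that, for a regular group, it is the least size of a difference basis. Unless we say otherwise, groups act regularly on themselves. Let $\F_{\mathrm{reg}}(n)$ be the largest value of $\m(G)$ over the groups of order $n$. In \cite{BLPR}, the following is left open.

\begin{problem}
Determine the asymptotic size of a smallest difference basis of a finite group. In particular, find $\limsup_n \F_{\mathrm{reg}}(n)/\sqrt n$.
\end{problem}

Using the classification of finite simple groups, Finkelstein, Kleitman and Leighton \cite{FKL} proved that $\m(G)\le3\sqrt n$. The factorisation theorem of Kozma and Lev \cite{KL} from 1992 gives $\m(G)\le 4\sqrt{n/3}$, and this is the general bound stated in \cite{BLPR}. Later work has concentrated on cyclic, dihedral and abelian groups \cite{BGcyclic,BGdihedral,BGabelian,LY,ST}, and on elementary abelian $2$-groups in the language of covering codes \cite{DMPW}. We prove that
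\[ \limsup_n\frac{\F_{\mathrm{reg}}(n)}{\sqrt n}=\sqrt2 .\]

The results and the plan of the argument are described in Section~\ref{sec:results}. The remaining sections contain the proofs.

\section{Results}\label{sec:results}

\subsection{Regular permutation groups}
Our main result is the following.

\begin{thmx}\label{thm:main}
For every $\eps>0$, every finite group $G$ of sufficiently large order $n$ satisfies
\[ \m(G)\le(\sqrt2+\eps)\sqrt n .\]
In particular, $\F_{\mathrm{reg}}(n)=(1+o(1))\sqrt{2n}$ as $n$ tends to infinity through the even integers.
\end{thmx}

The second assertion follows from the first and the dihedral example. The first is proved in Section~\ref{sec:main}, and it depends on the classification of finite simple groups.

If $G$ is transitive, $\alpha$ is a point and $A^{-1}A=G$, then $\alpha^A$ meets all of its images. This gives the following consequence.

\begin{corx}
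If $G$ is transitive of degree $n$ and its point stabilisers have order at most $c$, then $\m(G)\le(1+o(1))\sqrt{2cn}$.
\end{corx}

\subsection{Groups of odd order}
In the absence of involutions, one may hope to reach the counting bound. We do so for a large class of groups in Section~\ref{sec:odd}.

\begin{thmx}\label{thm:odd}
Let $d$ be fixed. If $G$ has odd order $n$ and derived length at most $d$, then $\m(G)=(1+o(1))\sqrt n$.
\end{thmx}

We have not been able to remove the bound on the derived length, and our proofs give no explicit error terms.

\begin{question}
Is $\m(G)=(1+o(1))\sqrt n$ whenever $G$ has $o(n)$ involutions? Is this true for all groups of odd order, or for the alternating groups?
\end{question}

\subsection{Twisted coverings of abelian groups}
Both theorems rest on a covering theorem for abelian groups with operators. It says that a large abelian group can be covered, almost without overlaps, by sumsets twisted in any prescribed way.

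\begin{de}
Let $Q$ be a finite group. A \emph{pattern} consists of a finite set $E$ of \emph{labels}, an element $\gamma_x\in Q$ for each $x\in E$, and a family of disjoint \emph{classes}. Each class is a set of $\ell$ ordered pairs of distinct labels, with the same $\ell$ for all classes. A class is \emph{symmetric} if it is closed under reversing pairs and $\gamma_x=\gamma_y$ for each of its pairs $(x,y)$. We require that a pair and its reverse both occur in the pattern only if they lie in a symmetric class.
\end{de}

\begin{thmx}\label{thm:abelian}
Fix a pattern, a sign $\pm$ and $\eps>0$. Let $N$ be a sufficiently large finite abelian group on which $Q$ acts by automorphisms, and let $n_{xy}\in N$ for $x,y\in E$. If there is a symmetric class, assume that the sign is minus and that $|N|$ is odd. Then there are sets $A_x\subseteq N$ with $|A_x|\le(1+\eps)\sqrt{|N|/\ell}$ such that, for every class $R$,
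\[ N=\bigcup_{(x,y)\in R}\bigl(n_{xy}+\gamma_x(A_x\pm A_y)\bigr).\]
\end{thmx}

This is proved in Section~\ref{sec:abelian}. We first solve the problem with functions in place of sets, and then we round the solution. Cilleruelo, Ruzsa and Vinuesa \cite{CRV} and Kravitz \cite{Kravitz} pass from functions to sets when every element is to be represented many times. Here almost every element must be represented only once. To achieve this, we arrange that the representations of an element form an induced matching in an almost complete graph, and we then separate them by linear algebra. Graphs of this kind were studied by Alon, Moitra and Sudakov \cite{AMS}. Ours must also be compatible with addition, and they come from an elliptic quadric.

Theorem~\ref{thm:abelian} handles solvable groups of bounded derived length. Through the Bruhat decomposition, it also handles groups of Lie type over large fields. The groups not built from these have a large subgroup whose double cosets are rarely closed under inversion, and for them it is enough to cover half of the group by one product of two sets.

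\section{Spreads, covers and factorisations}

We work with sequences of groups whose orders tend to infinity, and we suppress the index. All limits are taken along a fixed nonprincipal ultrafilter, and statements are meant to hold for almost all terms. Thus every nonnegative quantity is either \emph{bounded} or \emph{large}, that is, it tends to infinity. A group is called bounded or large according to its order, and a bounded finite structure may be regarded as fixed. It suffices to prove our theorems in this setting, as one sees by considering a sequence of counterexamples.

\begin{de}
Fix $k\ge2$. Subsets $P_1,\dots,P_k$ of $G$ form a \emph{spread} if $P_iP_j^{-1}=G$ for all $i\ne j$. Subsets $A_1,\dots,A_k$ form a \emph{cover} if $\bigcup_{i\ne j}A_iA_j^{-1}=G$. Let $\sigma_k(G)$ be the least value of $\max_i|P_i|/\sqrt{|G|}$ over all spreads, and let $\delta_k(G)$ be the least value of $\sum_i|A_i|/\sqrt{|G|}$ over all covers. A large group is \emph{economical} if, for every fixed $k$,
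\[ \sigma_k(G)=1+o(1)\quad\text{and}\quad \delta_k(G)\le\sqrt{2k/(k-1)}+o(1).\]
\end{de}

Since $\m(G)\le\delta_k(G)\sqrt{|G|}$, economical groups satisfy Theorem~\ref{thm:main}. In an abelian group, we also consider \emph{sum spreads}, defined by $P_i+P_j=G$ for $i\ne j$.

\begin{lemma}\label{lem:lift}
If $N\trianglelefteq G$, then $\sigma_k(G)\le\sigma_k(G/N)\sigma_k(N)$ and $\delta_k(G)\le\delta_k(G/N)\sigma_k(N)$.
\end{lemma}

\begin{proof}
Lift a spread or a cover of $G/N$ to sets $A_i\subseteq G$ of the same sizes, and let $P_1,\dots,P_k$ be a spread of $N$. Then $(A_iP_i)(A_jP_j)^{-1}=A_iA_j^{-1}N$.
\end{proof}

The same argument applies to sum spreads. This way of lifting is familiar from the concatenation of covering codes (see \cite{DMPW}). The next lemma uses the induction of \cite{FKL,KL}.

\begin{lemma}\label{lem:factor}
Let $H$ be a finite group, and let $\omega,s,t\ge1$ be real numbers with $st=|H|$. There are $\theta\in[1/\omega,\omega]$ and sets $X,Y$ such that $H=XY$, $|X|\le(1+1/\omega)s\theta$ and $|Y|\le(1+1/\omega)t/\theta$.
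\end{lemma}

\begin{proof}
If $\min(s,t)\le\omega$, take one factor to be $\{1\}$. Otherwise, if $H$ is cyclic, take an interval and an arithmetic progression of sizes $\lceil s\rceil$ and $\lceil t\rceil$. By Lev's theorem \cite{Lev}, every noncyclic finite group has a proper subgroup of index $j\le\sqrt{|H|}$. If $j\le s$, apply induction to this subgroup with $(s/j,t)$, and multiply $X$ on the left by a transversal. If not, then $j\le t$, and we argue on the right.
\end{proof}

\section{Proof of Theorem~\ref{thm:abelian}}\label{sec:abelian}

Throughout this section, the sign $\pm$ is fixed, and $\KK$ is either $\FF_p$ or $\TT=\RR/\ZZ$. The \emph{scalars} are the elements of $\FF_p^*$ in the first case, and $1$ and $-1$ in the second. If the pattern has a symmetric class, we assume that the sign is minus and that $\KK\ne\FF_2$.

Compact groups, including finite ones, carry their Haar probability measure. We write $\mu\star\mu'$ for the image of the product of two measures under $(u,u')\mapsto u\pm u'$, and we use the same notation for densities.

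\subsection{Marked sums}
We construct a random point carrying a set of marks. Two independent points rarely share a mark, but points taken from two representations of the same sum nearly always do.

\begin{lemma}\label{lem:marks}
Let $\eta>0$ and $\WW=\KK^e$, where $e\ge4$ if $\KK=\TT$, and $e$ is sufficiently large if $\KK=\FF_p$. There is a random pair $(s,a)$, where $s$ is a subset of a finite set and $a\in\WW$ has a density bounded in terms of $\eta$ and $\KK$, with the following properties. Here $(t,b)$ is an independent copy of $(s,a)$.
\begin{enumerate}[$(a)$]
\item For every scalar $\lambda$, the pairs $(s,\lambda a)$ and $(s,a)$ have the same law.
\item $\Pr(s\cap t\ne\emptyset)\le\eta$.
\item The density $\rho$ of $a+b$ satisfies $\|\rho-1\|_1\le\eta$.
\item If $(s',t')$ is a copy of $(s,t)$ drawn conditionally independently given $a+b$, then $\Pr(s\cap s'=\emptyset)\le\eta$.
\end{enumerate}
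\end{lemma}

\begin{proof}
We may append independent uniform coordinates, so it is enough to treat one value of $e$, which must be $4$ for the torus. Asymptotic notation in this proof refers to a prime power $q\to\infty$.

Let $B$ be the set of nonzero zeros of an elliptic quadratic form on $\FF_q^4$. It consists of $q^2+1$ punctured lines, no three of them coplanar. Hence two elements of $B$ have their sum in $B\cup\{0\}$ only if they are proportional. The similarities of the form have three orbits, namely $\{0\}$, $B$ and the rest.

Let $r=\lceil q^{3/2}\rceil$. Independently for each $j\le r$, put $j$ in $s$ with probability $1/(2q)$. Let $a_j=0$ if $j\in s$, and let $a_j$ be uniform in $B$ otherwise. Then $(b)$ holds for large $q$, because $r/q^2\to0$. Property $(a)$ will be clear from the construction.

The law of $a_j+b_j$ is uniform on each of the three orbits. It gives mass $O(q^{-2})$ to $0$ and mass $1/q+O(q^{-2})$ to $B$, and so does the uniform law. Thus it is within $O(q^{-2})$ of uniform in total variation. Moreover,
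\begin{equation}\label{eq:false}
\Pr(a_j+b_j\in B,\ j\notin s\cup t)=O(q^{-2}).
\end{equation}

\smallskip\noindent\textsc{Assume that $\KK=\FF_p$.}
Let $q$ be a power of $p$, and let $a=(a_1,\dots,a_r)$. Then $(c)$ holds for large $q$. The set $J=\{j\mid a_j+b_j\in B\}$ is determined by $a+b$. With probability $1-o(1)$, it has size $(1+o(1))r/q$ and, by \eqref{eq:false}, it lies in $s\cup t$.

\smallskip\noindent\textsc{Assume that $\KK=\TT$.}
Let $q$ be an odd prime, and fix an odd integer $h$, large in terms of $\eta$. Regard $a_j$ as an integer vector with entries in $(-q/2,q/2)$. Let $c_j\in\ZZ^4$ be uniform with entries in $(-h/2,h/2)$, and let $u$ be uniform in $[-1/2,1/2]^4$, all independently. Set
\[ a=\sum_{j=1}^r(qh)^{-j}(ha_j+c_j)+(qh)^{-r}u\in\TT^4 .\]
Almost every point of $\TT^4$ has a unique expansion of this shape. Let $v_j$ and $d_j$ be the digits of $a+b$ in the places of $a_j$ and $c_j$.

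Perform the addition starting from the least significant place. All carries lie in $\{0,\pm1\}^4$, and the remainder is uniform. Given everything in the less significant places, $d_j$ is uniform and $v_j$ is within $O(q^{-2})$ of uniform. This proves $(c)$. It also shows that $J=\{j\mid d_j=0,\ v_j\in B\}$ has size $(1+o(1))r/(qh^4)$ with probability $1-o(1)$.

If $d_j=0$ and there is a carry into $v_j$, then in some coordinate the two base-$h$ digits and their incoming carry add up to $\pm h$. This event has probability at most $4h^{-5}$. With \eqref{eq:false}, we find that the expected size of $J\setminus(s\cup t)$ is $O(rq^{-1}h^{-5}+rq^{-2})$. By Markov's inequality, $s\cup t$ contains two thirds of $J$ with probability $1-O(1/h)-o(1)$.

\smallskip
In both cases, $J$ depends only on $a+b$. Hence, with probability at least $1-\eta/2$, the set $I=(s\cup t)\cap(s'\cup t')$ contains a third of $J$, and so has at least $q^{1/4}$ elements. For each $j$, interchanging the $j$th mark and the vector $a_j$ of the first point with those of the second preserves the law, the sum $a+b$ and the set $s\cup t$. Perform these interchanges independently at random, in both copies. Each $j\in I$ then lies in $s\cap s'$ with probability at least $1/4$, independently. This proves $(d)$.
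\end{proof}

\subsection{Sampling}

\begin{construction}\label{con:sample}
Let $Q$ act on $\WW=\KK^e$ by continuous automorphisms. Divide $\WW$ into \emph{cells} of measure $\kappa$. If $\WW$ is finite, the cells are points, and $\kappa$ is made small by increasing $e$. If $\WW$ is a torus, then $e$ is fixed and the cells are the cubes of a fine grid through $0$.

Given $K$ and $\eta$, let $L=\lceil\sqrt{K/\kappa}\,\rceil$. For each label take $L$ \emph{vertices}, and give each vertex $i$ an independent copy $(s_i,a_i)$ of the pair in Lemma~\ref{lem:marks}.

A \emph{link} is an ordered pair $(i,j)$ of vertices whose labels $(x,y)$ lie in a class $R$. Its \emph{twist} is $\gamma_x$, its \emph{position} is $\gamma_x(a_i\pm a_j)$, and its \emph{box} is the pair formed by $R$ and the cell containing the position. The link is \emph{admissible} if $s_i\cap s_j=\emptyset$ and $\rho(a_i\pm a_j)\le2$. It is \emph{good} if it is admissible and every other admissible link $(i',j')$ in its box satisfies the following conditions.
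\begin{enumerate}[$(i)$]
\item The two links have no vertex in common.
\item If their twists differ by a scalar on $\WW$, then each of $s_i,s_j$ meets each of $s_{i'},s_{j'}$.
\end{enumerate}
Finally, given a symmetric probability density $\psi$ on $\WW$ and a pair $(x,y)$ in a class, let
\[ D_{xy}(w)=L^{-2}\sum(\psi\star\psi)\bigl(w-(a_i\pm a_j)\bigr),\]
where the sum is over the good links with labels $(x,y)$.
\end{construction}

\begin{lemma}\label{lem:sample}
Let $\eps,C>0$. For every sufficiently large $K$, there is $\eta>0$ with the following property. If $\kappa$ is sufficiently small and $\psi\le C/\kappa$, then some outcome satisfies $\|D_{xy}-1\|_1\le\eps$ for all pairs $(x,y)$ in the pattern.
\end{lemma}

\begin{proof}
Fix $K$ and $\eta$, and let $\kappa\to0$. A given link is inadmissible with probability at most $3\eta$. There are $O(L)$ links sharing exactly one vertex with it, and each of them lies in its box with probability $O_\eta(\kappa)$. If its reverse is a link, then the two positions are negatives of each other, and they lie in the same cell with probability $o(1)$. Hence $(i)$ fails with probability $o(1)$.

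Let $\rho_s$ be the density of $a+b$ restricted to the event that the first set of marks equals $s$. By symmetry, it is unchanged if we use the second set of marks, or $a-b$ in place of $a+b$. It is also invariant under scalars. Let $\gamma$ be the twist of our link, and set $\phi_s=(\rho_s1_{\rho\le2})\circ\gamma^{-1}$.

Consider a vertex-disjoint link whose twist differs from $\gamma$ by a scalar. The probability that both links are admissible and lie in the same cell, while $s_i\cap s_{i'}=\emptyset$, is at most
\[ \sum_{\text{cells }P}\ \sum_{s\cap s'=\emptyset}\int_P\phi_s\int_P\phi_{s'}
=\kappa\Bigl(\sum_{s\cap s'=\emptyset}\int\phi_s\phi_{s'}+o(1)\Bigr)\le\kappa(2\eta+o(1)).\]
The equality holds because the averages of $\phi_s$ over cells converge to $\phi_s$ in $L^2$, and it is exact in the finite case. The inequality holds because Lemma~\ref{lem:marks}$(d)$ says that $\sum_{s\cap s'=\emptyset}\int\rho_s\rho_{s'}/\rho\le\eta$. The other three pairs of vertices behave in the same way, and a class has $\ell L^2$ links. So a link fails to be good with probability at most $(3+8\ell K)\eta+o(1)$.

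Define $D'_{xy}$ like $D_{xy}$, but using all links with labels $(x,y)$. Its expectation $\bar\rho$ is the convolution of $\rho$ with $\psi\star\psi$, so $\|\bar\rho-1\|_1\le\eta$. Terms from vertex-disjoint links are independent, and therefore
\[ \operatorname{Var}D'_{xy}(w)\le \frac{C\bar\rho(w)}{\kappa L^2}+O_\eta(1/L).\]
It follows that the expectation of $\|D_{xy}-1\|_1$ is at most $\sqrt{C/K}+(4+8\ell K)\eta+o(1)$. We choose first $K$ and then $\eta$, and sum over the pairs $(x,y)$.
\end{proof}

\subsection{A fractional solution}
Let $Q$ act on $\VV=\KK^m$ by continuous automorphisms. Suppose that there is a continuous surjective homomorphism $\xi\colon\VV\to\KK$ such that
\begin{equation}\label{eq:generic}
\text{$(\xi,\xi\gamma)\colon\VV\to\KK^2$ is surjective whenever $\gamma\in Q$ is not a scalar on $\VV$.}
\end{equation}
We apply $\xi$ and the elements of $Q$ to powers of $\VV$ coordinatewise.

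\begin{lemma}\label{lem:fractional}
For every $\eps>0$, there are continuous functions $f_x\ge0$ on some power of $\VV$, with $\int f_x\le(1+\eps)/\sqrt\ell$, such that for every class $R$ and every point $v$,
\[ \max_{(x,y)\in R}(f_x\star f_y)(\gamma_x^{-1}v)>1 .\]
\end{lemma}

\begin{proof}
In the finite case, let $\WW$ be a high power of $\VV$, and let $\psi$ be the density of the point mass at $0$. In the other case, let $\WW=\VV^4$, and let $\psi$ be uniform on a cube centred at $0$ whose side is a fixed fraction of the side of a cell. We take this fraction so small that, for all $w$ outside a set of measure $\eps$, every set $w+\gamma\operatorname{supp}(\psi\star\psi)$ lies in the cell of $w$. In both cases $\psi\le C/\kappa$, with $C$ independent of $K$ and $\eta$. So Lemma~\ref{lem:sample} gives an outcome with $\|D_{xy}-1\|_1\le\eps^2$ for all pairs.

If $R$ is symmetric, we retain one box from each pair $(R,P),(R,-P)$ with $P\ne-P$. The cells with $P=-P$ have negligible total measure. For the other classes we retain all boxes.

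Choose $c$ so that, for each class, $\KK^c$ can be partitioned into measurable sets $I_{xy}$ of positive measure at most $(1+\eps)/\ell$, indexed by the pairs in the class. Adjoin to $\WW$ one coordinate $u_\beta\in\VV^c$ for each retained box $\beta$.

To each vertex $i$ we assign a product probability measure $\mu_i$. On $\WW$, it has density $\psi(\,\cdot-a_i)$. If $(i,j)$ is a good link in a retained box $\beta$, with labels $(x,y)$, then in the coordinate $u_\beta$ we let $\mu_i$ be uniform on $(\xi\gamma_x)^{-1}(I_{xy})$ and $\mu_j$ be uniform on $\ker\xi\gamma_x$. All other coordinates are uniform. By condition $(i)$, this is well defined.

For such a link, we claim that $\mu_i\star\mu_j$ is uniform in every coordinate $u_{\beta'}$ with $\beta'\ne\beta$. This is clear unless $i$ and $j$ both belong to good links in $\beta'$. These two links are distinct, since $(j,i)$ is not in a retained box. As $s_i\cap s_j=\emptyset$, condition $(ii)$ shows that their twists $\gamma$ and $\gamma'$ do not differ by a scalar. By \eqref{eq:generic}, we have $\ker\xi\gamma+\ker\xi\gamma'=\VV^c$. In this coordinate, $\mu_i$ is invariant under the first kernel and $\mu_j$ under the second, and the claim follows. In the coordinate $u_\beta$, the measure $\mu_i\star\mu_j$ is uniform on $(\xi\gamma_x)^{-1}(I_{xy})$.

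Let $\mu_x$ be the average of the measures $\mu_i$ with label $x$. Consider a point $v=(w,(u_\beta))$ with $w$ outside the exceptional set above. Suppose that the box $\beta$ formed by $R$ and the cell of $w$ is retained, and choose $(x,y)\in R$ with $\xi u_\beta\in I_{xy}$. The good links in $\beta$ contribute to $\mu_x\star\mu_y$ a density which, at $\gamma_x^{-1}v$, is at least
\[ \ell D_{xy}(\gamma_x^{-1}w)/(1+\eps).\]
This is at least $(1-2\eps)\ell$ outside a set of measure $O(\eps)$, where implied constants depend only on the pattern. For a symmetric class, interchanging $x$ and $y$ gives the same conclusion at $-v$.

Now convolve each $\mu_x$ with a sufficiently concentrated continuous approximate identity, and divide by $\sqrt{(1-3\eps)\ell}$. We obtain continuous functions $f_x$ for which the required inequality fails only on a closed set $Z_R$ of measure $O(\eps)$.

To repair this, pick $(x,y)\in R$. Add to $f_x$ a nonnegative continuous function of integral $O(\sqrt\eps)$ that exceeds $\eps^{-1/2}$ on a neighbourhood of $\gamma_x^{-1}Z_R$. Add to $f_y$ one of integral $\sqrt\eps$, supported sufficiently near $0$. Since $\eps$ is arbitrary, the lemma follows.
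\end{proof}

\subsection{Rounding in vector spaces}

\begin{lemma}\label{lem:linear}
Let $B_1,\dots,B_n$ be affine subspaces of the same dimension in a finite $\FF_p$-space $W$, and let $c\ge0$. For every sufficiently large $d\equiv\dim W+c\pmod 2$, there are sets $A_i\subseteq W\oplus\FF_p^d$ with $|A_i|^2\le|W|p^{d-c}$ such that
\[ A_i\pm A_j=(B_i\pm B_j)\times\FF_p^d \]
whenever $i\neq j$ and $B_i\pm B_j$ has codimension $c$.
\end{lemma}

\begin{proof}
We may assume that such a pair exists. For every such pair, the directions of $B_i$ and $B_j$ meet in a subspace $K_{ij}$ of dimension $e=2\dim B_1-\dim W+c$.

We first find subspaces $C_1,\dots,C_n\le\FF_p^d$ of dimension $(d-e)/2$, meeting pairwise trivially, such that for each $i$ the map
\[ \FF_p^d\longrightarrow\bigoplus_{j\ne i}\FF_p^d/(C_i+C_j)\]
is surjective. For $(d,e)=(2m,0)$ with $m$ large, take distinct lines in $\FF_{p^m}^2$.

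For $(d,e)=(2m+1,1)$, let $P_m$ be the space of polynomials of degree at most $m$. If $m$ is large, there are more than $p^n$ monic irreducible polynomials of degree $m$, so we can choose linearly independent ones $g_1,\dots,g_n$. Let $C_i$ be the annihilator of $g_iP_m$ in the dual of $P_{2m}$. The annihilator of $C_i+C_j$ is spanned by $g_ig_j$, and for fixed $i$ these polynomials are independent. The general case follows by taking the direct sum of $e$ copies of the second example and one of the first.

By surjectivity, we can choose linear maps $\phi_i\colon W\to\FF_p^d$ with prescribed reductions modulo all the subspaces $C_i+C_j$. For $j<i$, we make the reduction zero. For the relevant $j>i$, we make it bijective on $K_{ij}$. Set
\[ A_i=\{(u,\phi_i(u)+v)\mid u\in B_i,\ v\in C_i\}.\]
This set has the required size. If $i<j$, then in the representations $u_i\pm u_j$ of a given element of $B_i\pm B_j$, the term $u_i$ runs over a coset of $K_{ij}$. So the second coordinate takes every value. The case $i>j$ follows by symmetry.
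\end{proof}

\begin{lemma}\label{lem:round}
Let $\Gamma$ be a finite abelian group, let $p$ be a prime, and let $f_x\ge0$, for $x\in E$, be functions on $\Gamma$. For every $\eps>0$ and every sufficiently large $d$, there are sets $A_x\subseteq\Gamma\times\FF_p^d$ such that $|A_x|\le(\int f_x+\eps)\sqrt{|\Gamma|p^d}$ and, for $x\ne y$,
\[ A_x\pm A_y\supseteq\{z\in\Gamma\mid(f_x\star f_y)(z)\ge1\}\times\FF_p^d .\]
\end{lemma}

\begin{proof}
Order $E$. It is enough to treat the pairs $x<y$, and we regard each of them as a class, with $Q=1$. Fix $m>\max_x\int f_x$, take a large integer $c$, and set $K=(1+3\eps)m^2|\Gamma|p^c$. Apply Lemma~\ref{lem:sample} to $\WW=\FF_p^e$, with $\psi$ the point mass at $0$ and error $\eps^2$. For each $x<y$, all but a proportion $\eps$ of the points $w\in\WW$ are then the position of at least $(1-\eps)K$ good links with labels $(x,y)$.

Independently, give each vertex $i$ with label $x$ the value $z_i=z$ with probability $f_x(z)/(m|\Gamma|)$, and delete it with the remaining probability. Call $(x,y,z,w)$ a \emph{target} if $x<y$ and $(f_x\star f_y)(z)\ge1$. A good link with labels $(x,y)$ and position $w$ \emph{serves} this target if both its vertices survive and $z_i\pm z_j=z$. This has probability at least $1/(m^2|\Gamma|)$, and by condition $(i)$ these events are independent for a given target.

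Call a target \emph{full} if at least $p^c$ links serve it. If $c$ and $e$ are large, then by the law of large numbers and Markov's inequality there is an outcome with two properties. Only $O(\eps|\Gamma||\WW|)$ targets are not full, and at most $(\int f_x+\eps)L/m$ vertices with label $x$ survive.

For each full target $\beta$, select $p^c$ links serving it and number them by the elements of $\FF_p^c$. Let $W$ have one coordinate $u_\beta\in\FF_p^c$ for each full target. Define affine subspaces $B_i\subseteq W$ as follows. If $(i,j)$ is selected for $\beta$, then $u_\beta$ equals the number of this link on $B_i$, and $u_\beta=0$ on $B_j$. We add further coordinates, each constrained by a single vertex, so that all the $B_i$ have the same dimension.

By condition $(ii)$, the two vertices of a selected link constrain no common coordinate other than their own $u_\beta$. So $B_i\pm B_j$ has codimension $c$, and for each full target these $p^c$ subspaces partition $W$.

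Let $A_i\subseteq W\oplus\FF_p^{d'}$ be given by Lemma~\ref{lem:linear}. Let $A_x$ be the union of the sets $\{(z_i,a_i)\}\times A_i$ over the surviving vertices with label $x$. Then $A_x\pm A_y$ contains the whole fibre over each full target. With $d=e+\dim W+d'$, we have
\[ |A_x|\le\Bigl(\int f_x+\eps\Bigr)\frac Lm\sqrt{|W|p^{d'-c}}\le\Bigl(\int f_x+O(\eps)\Bigr)\sqrt{|\Gamma|p^d}.\]

For each pair $x<y$, what remains to be covered is a set $Z\times\FF_p^{d'}$ of density $O(\eps)$. For large $d'$, we can split $\FF_p^{d'}=V_1\oplus V_2$ so that $Z\times V_1$ and $V_2$ both have size $O(\sqrt{\eps|\Gamma|p^d})$. Add the first set to $A_x$ and the second to $A_y$. The implied constants depend only on $E$, $m$ and $p$. Finally, $d\equiv e+c\pmod2$, and $e$ may have either parity, so every large $d$ occurs.
\end{proof}

\subsection{Spreads of abelian groups}
The next lemma uses a set whose differences are units, as in Lenstra's work \cite{Lenstra}.

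\begin{lemma}\label{lem:lattice}
For every $k$, there is $D_0$ such that the following holds for each fixed multiple $D$ of $D_0$. For all integers $1\le r\le h$, there are sets $B_1,\dots,B_k\subseteq\ZZ^D$ with $B_i=-B_i$ and $|B_i|\le(1+O(r/h))h^{D/2}$. For $i\ne j$, every coset of $h\ZZ^D$ contains a point $t\in[-h,h]^D$ such that $B_i+B_j$ contains all integer points of $t+[-r,r]^D$.
\end{lemma}

\begin{proof}
In the ring $\mathcal O=\ZZ[X]/(X\prod_{i=1}^k(X^i-1)-1)$, the differences of $X,X^2,\dots,X^k$ are units. The graphs of multiplication by these elements are therefore pairwise complementary subgroups of $\mathcal O^2\cong\ZZ^{D_0}$. Taking direct sums, we get $C_1,\dots,C_k$ with $C_i\oplus C_j=\ZZ^D$.

Let $B_i$ consist of the points of $C_i+h\ZZ^D$ in $[-h/2-Cr,\,h/2+Cr]^D$, for a suitable constant $C$. The points in $[-h/2,h/2]^D$ provide $t$. The margin absorbs the components of any vector of $[-r,r]^D$ along $C_i$ and $C_j$.

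The image of $C_i$ modulo $h$ has order $h^{D/2}$. On this image, each coordinate is either zero or uniform on a subgroup of bounded index in $\ZZ/h\ZZ$. So only a proportion $O(r/h)$ of its elements have more than one lift to $B_i$, and each has boundedly many.
\end{proof}

We also need the equidistribution of Hecke points, due to Clozel, Oh and Ullmo \cite{COU}, in the following form. Fix $D\ge2$, and let $N$ be a large abelian group generated by fewer than $D$ elements. Then the lattices $\Lambda\le\ZZ^D$ with $\ZZ^D/\Lambda\cong N$, rescaled to covolume $1$, equidistribute in the space of unimodular lattices.

\begin{lemma}\label{lem:spread}
For fixed $k$, every large abelian group $N$ has a spread and a sum spread whose members have size at most $(1+o(1))\sqrt{|N|}$.
\end{lemma}

\begin{proof}
Suppose first that $N$ has bounded rank, and take $D$ as in Lemma~\ref{lem:lattice}, larger than the rank. By equidistribution, $N\cong\ZZ^D/\Lambda$, where $\Lambda$ has a basis of vectors $he_i+o(h)$ and $h=\lceil|N|^{1/D}\rceil$. Given $i\ne j$, every element of $N$ has a representative $t+hz$, with $t$ as in Lemma~\ref{lem:lattice} and $z$ bounded. Modulo $\Lambda$, the vector $hz$ is $o(h)$. So the images of the sets $B_i$ will do, for a suitable $r=o(h)$.

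If $d\ge k$, then lines in $\FF_{p^d}^2$ give a spread and a sum spread of $\FF_p^{2d}$ with members of size exactly $p^d$. By Lemma~\ref{lem:lift}, we may factor out any number of such subgroups at no cost. In this way any abelian group can be reduced to one of rank less than $2k$.

If $N$ has large exponent, we apply this reduction to a complement of a largest cyclic direct factor, and arrive at the first case. Otherwise, $N$ has a direct factor $(\ZZ/p^a\ZZ)^{2d}$ with $p^a$ bounded and $d$ large. Then $N$ reduces to $\Gamma\times\FF_p^{2d}$ with $\Gamma$ bounded, and we apply Lemma~\ref{lem:round} with all $f_x=1$.
\end{proof}

\subsection{Conclusion of the proof}
Let $N$ and $n_{xy}$ be as in Theorem~\ref{thm:abelian}, with $N$ large.

\begin{lemma}\label{lem:model}
There are $\VV$ and $\xi$ satisfying \eqref{eq:generic} such that, for every fixed $e$, there is a $Q$-equivariant homomorphism $\chi\colon N\to\VV^e$ whose image is $o(1)$-dense and which satisfies $\chi(n_{xy})=o(1)$ for all $x,y$. If $|N|$ is odd, then $\KK\neq\FF_2$.
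\end{lemma}

\begin{proof}
In the ultraproduct of the character groups of $N$, let $X$ be the $Q$-submodule of those characters whose values on all the elements $\gamma n_{xy}$ tend to $0$ in $\TT$. By the pigeonhole principle, the number of characters of $N$ for which all these values are within $1/\log|N|$ of $0$ is large. Hence $X$ is uncountable.

It follows that $X\otimes\mathbb Q$, or the kernel $X[p]$ of multiplication by some prime $p$, has infinite dimension. (Otherwise the divisible hull of $X$ would be countable.) If $|N|$ is odd, then $X[2]=0$. An infinite-dimensional module over a finite-dimensional algebra has infinite-dimensional socle, so it contains every finite power of some irreducible module.

In the first case, let $V$ be a $Q$-invariant lattice in this irreducible module. Then $V^e$ embeds equivariantly in $X$: clear denominators, lift a basis, and sum the conjugates of the lift under $Q$. In the second case, let $V$ be the irreducible module itself. Replace $V$ by $V^{\operatorname{rank}V}$, and let $\xi$ be the tuple formed by a basis of the original module. Then $\xi$ and $\gamma\xi$ are linearly independent unless $\gamma$ is a scalar. So the dual group $\VV$ of $V$ satisfies \eqref{eq:generic}.

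The embedding of $V^e$ is represented by equivariant homomorphisms into the character groups of $N$. Let $\chi$ be their dual. Each fixed nontrivial character of $\VV^e$ is nontrivial on $\chi(N)$, so $\chi(N)$ equidistributes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Take $\VV$ from Lemma~\ref{lem:model}, and functions $f_x$ on $\VV^e$ from Lemma~\ref{lem:fractional}. By compactness, the maximum in Lemma~\ref{lem:fractional} is at least $1+2\theta$ for some $\theta>0$. We shall find $\chi$ as in Lemma~\ref{lem:model} and sets $A_x$ of size at most $(\int f_x+2\eps)\sqrt{|N|}$ such that
\begin{equation}\label{eq:goal}
v\in A_x\pm A_y\quad\text{whenever $x\ne y$ and }(f_x\star f_y)(\chi(v))\ge1+\theta .
\end{equation}
This suffices. Indeed, given $v\in N$ and a class $R$, choose $(x,y)\in R$ attaining the maximum at $\chi(v)$. Since $\chi(n_{xy})=o(1)$, we may apply \eqref{eq:goal} to $\gamma_x^{-1}(v-n_{xy})$.

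\smallskip\noindent\textsc{Assume that $\VV$ is finite.}
Apply Lemma~\ref{lem:round} to $\Gamma=\VV^e$, with a fixed $d$. By Lemma~\ref{lem:model} for $e+d$, we may take $\chi$ to be the first component of a surjection $N\to\Gamma\times\FF_p^d$. The kernel is large. Lift the sets to $N$, and add to them a spread or a sum spread of the kernel from Lemma~\ref{lem:spread}.

\smallskip\noindent\textsc{Assume that $\VV$ is a torus.}
Let $\Gamma_0$ be the $n_0$-torsion subgroup of $\VV^e$. Fix $n_0$ so large that, whenever $f_x\star f_y\ge1+\theta$ at a point, the convolution of the restrictions to $\Gamma_0$ is at least $1$ at all points of $\Gamma_0$ within distance $3/n_0$. We also require the means over $\Gamma_0$ to be within $\eps/2$ of the integrals.

Lemma~\ref{lem:round} gives sets $A'_x\subseteq\Gamma=\Gamma_0\times\FF_2^d$ of size at most $(\int f_x+\eps)\sqrt{|\Gamma|}$. Write $\Gamma=\prod_{i=1}^D\ZZ/m_i\ZZ$, where $d$ is chosen so that Lemma~\ref{lem:lattice} applies to $D$. Take sets $B_x$ from that lemma, with $r=4$ and a sufficiently large fixed $h$. By Lemma~\ref{lem:model}, we may extend $\chi$ to a homomorphism $(\chi_1,\dots,\chi_D)\colon N\to\VV^e\times\TT^d=\TT^D$ with $o(1)$-dense image. Set
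\[ \widetilde N=\{(v,t)\in N\times\RR^D\mid \chi_i(v)\equiv t_i/(hm_i)\ \text{for all }i\}.\]
This group maps onto $N$, and the kernel is generated by the elements $(0,hm_ie_i)$.

By density, there are $w_i\in\widetilde N$ whose second components are $e_i+o(1)$. Let $\tau\colon\widetilde N\to\RR^D$ give the coordinates of the second component in this basis. Comparing determinants, we see that $N'=\widetilde N/\langle w_1,\dots,w_D\rangle$ has order $(1+o(1))|N|/(h^D|\Gamma|)$. Take a spread or a sum spread of $N'$ from Lemma~\ref{lem:spread}, and lift it to sets $P_x\subseteq\tau^{-1}([0,1)^D)$. Regard $A'_x$ as a set of integer vectors with $0\le u_i<m_i$. Let $A_x$ be the image in $N$ of
\[ \Bigl\{\pi+\sum_i(hu_i+b_i)w_i\Bigm|\pi\in P_x,\ u\in A'_x,\ b\in B_x\Bigr\}.\]
This set has the required size.

Let $v,x,y$ be as in \eqref{eq:goal}, and take a lift $\tilde v$ with $\tau(\tilde v)$ bounded. Write $\lfloor\tau(\tilde v)\rfloor=hz+t$, with $t$ as in Lemma~\ref{lem:lattice} for the pair $x,y$. The $\Gamma_0$-component of $z$ is within $3/n_0$ of $\chi(v)$. Hence $z\equiv u\pm u'$ in $\Gamma$, for some $u\in A'_x$ and $u'\in A'_y$.

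After changing $\tilde v$ by a bounded element of the kernel, $\tau(\tilde v)$ is within $1+o(1)$ of $h(u\pm u')+t$ in every coordinate. Write $\tilde v=\pi\pm\pi'+\sum_ic_iw_i$, with $\pi\in P_x$, $\pi'\in P_y$ and $c\in\ZZ^D$. Then $c-h(u\pm u')$ is within $4$ of $t$, so it lies in $B_x\pm B_y$. Thus $v\in A_x\pm A_y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

We call a large group \emph{virtually abelian} if it has an abelian normal subgroup of bounded index. The elements $w_{ij}$ in the next lemma will be needed for groups of Lie type.

\begin{lemma}\label{lem:VA}
Let $N$ be a large abelian normal subgroup of bounded index in $L$, and let $k$ be fixed.
\begin{enumerate}[$(a)$]
\item Let $w$ be an element of an overgroup that normalises $L$. For $1\le i<j\le k$, let $w_{ij}\in Lw$, and suppose that these elements all centralise $N$ or all invert $N$. Partition the pairs $i<j$ into parts of size $h$. Then there are $A_i\subseteq L$ with $|A_i|\le(1+o(1))\sqrt{|L|/h}$ such that, for every part $P$,
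\[ \bigcup_{(i,j)\in P}A_iw_{ij}A_j^{-1}=Lw .\]
\item The group $L$ is economical.
\item If $|L|$ is odd, then $\delta_k(L)\le\sqrt{k/(k-1)}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=L/N$. The labels are the pairs $x=(i,c)$, where $1\le i\le k$ and $c$ lies in a fixed transversal for $N$. Let $\gamma_x$ be conjugation by $c$. Given sets $A_x\subseteq N$, put $A_i=\bigcup_ccA_{(i,c)}$. For $x=(i,c)$ and $y=(j,d)$, we have
\[ cA_xw_{ij}A_y^{-1}d^{-1}=\gamma_x(A_x\pm A_y)\cdot cw_{ij}d^{-1},\]
where the sign is minus if $N$ is centralised and plus if $N$ is inverted.

For each part $P$ and each coset $Nz\subseteq Lw$, form the class of all pairs $(x,y)$ with $(i,j)\in P$ and $cw_{ij}d^{-1}\in Nz$. It has $\ell=h|Q|$ elements. Theorem~\ref{thm:abelian}, with $n_{xy}=cw_{ij}d^{-1}z^{-1}$, proves $(a)$. Taking $w=w_{ij}=1$, with $h=1$ and with $h=\binom k2$, we obtain $(b)$.

For $(c)$, let $R_z$, for $z\in Q$, consist of all pairs $(x,y)$ with $i\ne j$ and $Ncd^{-1}=z$. It has $\ell=k(k-1)|Q|$ elements, and reversal takes it to $R_{z^{-1}}$. We use the symmetric class $R_1$ and one class from each pair $R_z,R_{z^{-1}}$ with $z\ne1$. Theorem~\ref{thm:abelian} covers the corresponding cosets of $N$, and the other cosets are their inverses. The total size is at most $(1+o(1))k|Q|\sqrt{|N|/\ell}$, as required.
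\end{proof}

We call $G$ \emph{short} if it has a normal series of bounded length in which every factor is abelian or bounded.

\begin{lemma}\label{lem:short}
A large short group $G$ has a normal subgroup $N$ such that $\sigma_k(N)=1+o(1)$ and $G/N$ is large and virtually abelian. In particular, $G$ is economical.
\end{lemma}

\begin{proof}
The second assertion follows from the first by Lemmas~\ref{lem:lift} and~\ref{lem:VA}. We argue by induction on the number of large factors in the series. If there are at least two, then some term $N_1$ has large factors both above and below it. We apply induction to $N_1$ and to $G/N_1$, and use Lemma~\ref{lem:lift}.

Suppose that there is only one large factor $E/Z$, so that $Z$ and $G/E$ are bounded. Replacing $E$ by $C_E(Z)$, we may assume that $E'$ is bounded and central in $E$. If $E/Z(E)$ is bounded, take $N=1$.

Otherwise, $E/Z(E)$ is a large abelian group of bounded exponent, and each of its elements generates a bounded $G$-invariant subgroup. So there is $N\trianglelefteq G$ with $Z(E)\le N\le E$ such that $N$ and $E/N$ are both large. Then $G/N$ is virtually abelian. A maximal abelian subgroup $M$ of $N$ contains $N'$ and is self-centralising, so it is normal and large. If $N/M$ is bounded, then $\sigma_k(N)=1+o(1)$ by Lemma~\ref{lem:VA}. If $N/M$ is large, the same follows from Lemmas~\ref{lem:lift} and~\ref{lem:spread}.
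\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The group $G$ is short. By Lemmas~\ref{lem:short}, \ref{lem:VA}$(c)$ and~\ref{lem:lift}, we have $\delta_k(G)\le\sqrt{k/(k-1)}+o(1)$ for every fixed $k$. The lower bound $\m(G)\ge\sqrt n$ is clear.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $G$ is a large group of order $n$.

\subsection{Orienting subgroups}
We call a subgroup $H\le G$ \emph{orienting} if only $o(n)$ elements $g$ satisfy $g^{-1}\in HgH$. Subgroups of orienting subgroups are orienting, and so are preimages of orienting subgroups of quotients.

\begin{lemma}\label{lem:orient}
Suppose that $G$ has an orienting subgroup $H$ of index $n^{o(1)}$, and that $H$ has normal subgroups $H_2\le H_1$ with $H_1/H_2$ large and abelian. Then $\m(G)\le(\sqrt2+o(1))\sqrt n$.
\end{lemma}

\begin{proof}
The group $H_1/H_2$ has a large subgroup $M$ which is either cyclic or an elementary abelian $p$-group with $p$ bounded. We first note that, if $s$ and $t$ are large and $st=|M|$, then $M$ is a product of two sets of sizes at most $(1+o(1))s$ and $(1+o(1))t$. For cyclic groups, use an interval and a progression. For elementary abelian groups, assign a suitable direct summand to the larger side. This leaves a large summand $M_1$, with required sizes $\alpha^{\pm1}\sqrt{|M_1|}$ for some $\alpha\in[1,p]$. Now apply Lemma~\ref{lem:round} with $\Gamma=1$, $f_1=\lim\alpha$ and $f_2=1/f_1$.

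Write $\sqrt{n/2}=|H|^\beta$, so that $\beta=1/2+o(1)$. The group $H$ has a subnormal series with four factors, one of which is $M$. Factorisations of the factors combine: if $J=X_1Y_1$ is normal in a group, and $X,Y$ lift a factorisation of the quotient, then the group equals $(XX_1)(Y_1Y)$.

To each factor $F\neq M$, apply Lemma~\ref{lem:factor} with $t=|F|^\beta$ and $\omega=|M|^{1/12}$. The product of the three numbers $\theta$ lies between $|M|^{-1/4}$ and $|M|^{1/4}$, so it can be compensated in $M$. We obtain $H=XY$ with
\[ |Y|\le(1+o(1))\sqrt{n/2}\quad\text{and}\quad|X|\le(1+o(1))|H|/\sqrt{n/2}.\]

Let $Z$ be the union of all double cosets of $H$ that are closed under inversion, and of one double coset from each remaining inverse pair. Then $G=Z\cup Z^{-1}$ and $|Z|=(1/2+o(1))n$. Write $Z=X_0H$ with $|X_0|=|Z|/|H|$. The set $X_0X\cup Y^{-1}$ is a difference basis of size at most $(2+o(1))\sqrt{n/2}$.
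\end{proof}

\begin{lemma}\label{lem:module}
Let $V$ be a finite abelian group, let $Z\trianglelefteq X\le\Aut(V)$, and let $G\to X/Z$ be an epimorphism. Suppose that $X/Z$ has a solvable subgroup of large derived length, and that $|Z|(3/4)^t=o(1)$. Then there are $t$ elements and $t$ characters of $V$, with pointwise stabiliser $X_0$ in $X$, such that the preimage $H$ of $X_0Z/Z$ is orienting. Moreover, $|G:H|\le|V|^{2t}$.
\end{lemma}

\begin{proof}
By the Frobenius--Schur formula and the Cauchy--Schwarz inequality, the proportion of solutions of $x^2=1$ in a group is at most the square root of its commuting probability. The commuting probability is at most that of any subgroup, it is submultiplicative in extensions \cite{Gallagher}, and it is at most $5/8$ for a nonabelian group. Hence $x^2\in Z$ for only $o(|X|)$ elements $x\in X$.

Choose elements $v_i$ and characters $\xi_i$ independently and uniformly. If $x^{-1}\in ZX_0xX_0$, then for some $z\in Z$ we have $\xi_i(zx^{-1}v_i)=\xi_i(xv_i)$ for all $i$. If $x^2\notin Z$, then $zx^{-1}\ne x$, and each of these equations holds with probability at most $3/4$. So the expected proportion of such $x$ is at most $o(1)+|Z|(3/4)^t$.
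\end{proof}

Let $R$ be the solvable radical of $G$, let $\bar G=G/R$, and let $T_1\times\dots\times T_e$ be the socle of $\bar G$, with each $T_i$ nonabelian simple.

\begin{lemma}\label{lem:cases}
The hypothesis of Lemma~\ref{lem:orient} holds in each of the following cases.
\begin{enumerate}[$(a)$]
\item The derived length $d$ of $R$ is large.
\item The number $e$ is large.
\item The number $e$ is bounded, and some $T_i$ is $\Alt(m)$ with $m$ large.
\item The number $e$ is bounded, and some $T_i$ is a classical group of large dimension $m$ over $\FF_q$, with $q\le m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For $1\le i\le d-2$, let $V_i=R^{(i)}/R^{(i+1)}\times R^{(i+1)}/R^{(i+2)}$. If $R^{(i-1)}$ acted trivially on $V_i$, then it would induce an abelian group of automorphisms on $R^{(i)}/R^{(i+2)}$. This quotient would then be abelian, which is false. So the group induced by $R$ on $V_i$ has derived length at least $i$.

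Choose $i$ between $d/3$ and $2d/3$ with $|V_i|\le n^{O(1/d)}$. Apply Lemma~\ref{lem:module} to $V_i$, with $Z=1$ and $t=\lceil\sqrt d\,\rceil$. The resulting subgroup has index $n^{o(1)}$, and it contains $R^{(i+1)}$. Since $V_{i+1}$ admits a group of automorphisms of large derived length, one of its two factors is large.

\smallskip
In the remaining cases we work in $\bar G$ and take preimages.

\smallskip
$(b)$ Independently, put each index in a set $S$ with probability $\pi=e^{-1/3}$, in a set $S'$ with probability $\pi$, and in neither set otherwise. Let $H$ be the centraliser of all $T_i$ with $i\in S$, and of one involution from each $T_i$ with $i\in S'$. These involutions generate a central subgroup of $H$, which is large with probability $1-o(1)$. Since $|\Aut(T_i)|\le|T_i|^2$, the expectation of $\log|\bar G:H|$ is at most
\[ 2\pi\sum_i(\log e+2\log|T_i|)=o(\log n).\]

Suppose that $g^{-1}\in HgH$ and that $T_i^g=T_j$ with $i,j\in S$. Then $g$ and $g^{-1}$ act in the same way on $T_i$, so $g^2$ centralises $T_i$. Now let $g=g_0u$, where $g_0$ is fixed and $u=(u_1,\dots,u_e)$ is uniform in the socle. The event that $g^2$ centralises $T_i$ depends only on $u_i$ and $u_j$. If $j\ne i$, its probability is at most $1/|T_i|$. If $j=i$, its probability is at most $3/4$, because an automorphism of a nonabelian group inverts at most three quarters of its elements.

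There are at least $e/3$ indices $i$ for which the sets $\{i,j\}$ are pairwise disjoint. So, over the choices of $H$ and $g$, the probability that $g^{-1}\in HgH$ is at most $(1-\pi^2/4)^{e/3}=o(1)$. By Markov's inequality, some $H$ has all the required properties.

\smallskip
For $(c)$ and $(d)$, let $T$ be the factor in question, and let $f\le e$ be the number of its conjugates. Conjugation gives a homomorphism $\bar G\to\Aut(T)\wr\Sym(f)$ whose image contains $T$. Note that $T$ has a Sylow subgroup of large derived length.

\smallskip
$(c)$ Apply Lemma~\ref{lem:module} to the permutation module $\FF_2^{mf}$, with $Z=1$ and $t=\lceil\log\log m\rceil$. The subgroup $H$ has index $|T|^{o(1)}$. It contains every $3$-cycle of $T$ supported in one part of a certain partition with at most $4^t$ parts. Choose $\lceil\log m\rceil$ disjoint such cycles, and intersect $H$ with their centraliser. The result has index $|T|^{o(1)}$ and a large centre.

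\smallskip
$(d)$ For large $m$, the group $\Aut(T)$ is the group of semisimilarities of the natural module $V_0$ modulo scalars, extended by a duality in the linear case \cite[Chapter~2]{KLi}. In that case, we replace $V_0$ by $V_0\oplus V_0^*$. Thus Lemma~\ref{lem:module} applies to $V=V_0^f$, with $|Z|\le q^{2f}$ and $t=\lceil\sqrt m\,\rceil$. It gives an orienting subgroup $H$ of index $q^{O(m^{3/2})}$.

Let $j=\lceil m^{9/10}\rceil$, and consider the stabiliser in $T$ of a totally singular $j$-subspace (of any $j$-subspace in the linear case). Let $M$ be the centre of its unipotent radical. Then $|M|\ge q^{j(j-1)/2}$, and $N_{\bar G}(M)$ has index $q^{O(jm)}=|T|^{o(1)}$. So $H\cap N_{\bar G}(M)$ has index $n^{o(1)}$. Its abelian normal subgroup $H\cap M$ has order at least $|M|/|\bar G:H|$, which is large.
\end{proof}

\subsection{Groups of Lie type over large fields}

\begin{lemma}\label{lem:Lie}
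Let $S$ be a normal subgroup of bounded index in $G$. Suppose that $S$ is a central product of boundedly many quasisimple groups of Lie type, and that for each of them the ratio of the field size to the rank is large. Then $G$ is economical.
\end{lemma}

\begin{proof}
The fields are large, so there are no exceptional covers. In each component, choose a Sylow subgroup in the defining characteristic, a Cartan subgroup normalising it, and a representative of the longest element of the Weyl group. Let $U$, $T$ and $w$ be the respective products.

We use the following consequences of the Bruhat decomposition and the order formulae \cite{Carter}. The group $T=N_S(U)\cap N_S(U^w)$ is abelian and large, and it contains $w^2$. The big cell $UTwU$ has $|U|^2|T|=(1-o(1))|S|$ elements. The pairs of opposite conjugates of $U$ form a single $S$-orbit, which is preserved by $G$.

Let $L=N_G(U)\cap N_G(U^w)$. By the Frattini argument, $G=SL$. Moreover, $L\cap S=T$ and $w$ normalises $L$. Hence $ULwU$ has $|U|^2|L|=(1-o(1))n$ elements.

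By a random choice, there are $s_1,\dots,s_k\in S$ such that, for all $i<j$, we have $s_is_j^{-1}\in Uw_{ij}U$ with $w_{ij}\in Tw$. We claim that the conclusion of Lemma~\ref{lem:VA}$(a)$ holds for $L$ and these elements $w_{ij}$.

The coset $Tw$ is invariant under conjugation by $L$. So $T_0=[T,w]$ and $C_T(w)$ are normal in $\langle L,w\rangle$. The elements $w_{ij}$ invert $T_0$, and they centralise $C_T(w)$ and $T/T_0$. If $T_0$ or $C_T(w)$ has bounded index in $T$, then Lemma~\ref{lem:VA} applies directly. Otherwise, both $T/T_0$ and $T_0\cong T/C_T(w)$ are large. We then apply Lemma~\ref{lem:VA} modulo $T_0$, and multiply the lifted sets on the right by a sum spread $P_1,\dots,P_k$ of $T_0$ from Lemma~\ref{lem:spread}. Since $P_iw_{ij}P_j^{-1}=T_0w_{ij}$, the claim follows.

Let $L_i\subseteq L$ be the resulting sets, for $h=1$ or $h=\binom k2$, and let $A_i=UL_is_i$. Then
\[ |A_i|\le(1+o(1))\sqrt{n/h}\quad\text{and}\quad A_iA_j^{-1}=UL_iw_{ij}L_j^{-1}U .\]
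Thus the pairs in each part cover $ULwU$.

The complement $Z$ of $ULwU$ has size $o(n)$. It is a union of left cosets of the subgroup $UL$, whose order exceeds $\sqrt n$. Applying Lemma~\ref{lem:factor} to $UL$ with $\omega=1$ and $t=\sqrt{|Z|}$, we get $Z=XY$ with $|X|,|Y|\le2\sqrt{|Z|}=o(\sqrt n)$. It remains to add $X\cup Y^{-1}$ to every $A_i$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:orient} and~\ref{lem:cases} and the classification of finite simple groups, we may assume the following. The radical $R$ has bounded derived length, $e$ is bounded, and each $T_i$ is either bounded or of Lie type with a large ratio of field size to rank. We show that $G$ is then economical.

If every $T_i$ is bounded, then $\bar G$ is bounded. So $G$ is short, and Lemma~\ref{lem:short} applies.

Suppose that some $T_i$ is large. If $R$ is large, then it is economical by Lemma~\ref{lem:short}, and by Lemma~\ref{lem:lift} we may replace $G$ by $\bar G$. So we may assume that $R$ is bounded. In the preimage of a large factor $T_i$, the centraliser of $R$ is normal of bounded index. It is therefore a central extension of $T_i$, and its derived subgroup is a component of $G$. Let $S\trianglelefteq G$ be the product of these components.

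The quotient of $\bar G$ by its socle has a normal subgroup of bounded index contained in $\prod_i\Out(T_i)$, which is solvable of bounded derived length. Hence $G/S$ is short. If $G/S$ is bounded, then Lemma~\ref{lem:Lie} applies to $G$. If $G/S$ is large, then $S$ and $G/S$ are economical by Lemmas~\ref{lem:Lie} and~\ref{lem:short}, and so is $G$ by Lemma~\ref{lem:lift}.
\end{proof}

\end{document}
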